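\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ai}{\mathcal A}
\newcommand{\Ci}{\mathcal C}
\newcommand{\Ei}{\mathcal E}
\newcommand{\Fi}{\mathcal F}
\newcommand{\Gi}{\mathcal G}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Pii}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathbf X}
\newcommand{\zset}{{\emptyset'}}
\newcommand{\dd}{\mathrm d}

\title{A short construction of set-indexed $\Ci$-Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

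\begin{abstract}
Balan\c{c}a proved that the law of a set-indexed $\Ci$-Markov process is determined by its initial distribution and its transition kernels, and that every initial distribution and every $\Ci$-transition system arise in this way. We give a short proof of this result with no additional hypothesis. The Markov property is established first, on finite semilattices. Since it passes to smaller semilattices and determines the law, Kolmogorov's consistency conditions then hold automatically. The iterated integrals, the changes of numbering and the combinatorial lemma of the original proof are not needed.
\end{abstract}

\section{Introduction}

On the half-line, a Markov process is built by composing transition kernels in chronological order. When time is only partially ordered, there are many orders of composition, and it is less clear that the resulting laws fit together. In the plane, this question arises for the \emph{$\ast$-Markov} property of Cairoli \cite{Cairoli}, for which a construction was given by Mazziotto \cite{Mazziotto}. In the set-indexed framework of Ivanoff and Merzbach \cite{IM}, Balan and Ivanoff \cite{BI} constructed \emph{set-Markov} processes, taking invariance under the order of composition as a hypothesis. Balan\c{c}a \cite{Bal} then introduced the \emph{$\Ci$-Markov} property, which extends the $\ast$-Markov property, and showed that for this notion a single Chapman--Kolmogorov equation is enough. His characterization and construction theorems \cite[Theorems 2.1 and 2.2]{Bal} are the subject of this note. We know of no earlier proof of them other than the original one.

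We first fix the notation. The indexing collection $\Ai$ is a family of compact subsets of a locally compact metric space. Of the assumptions made in \cite{Bal}, we keep two:
\begin{enumerate}
\item[(i)] $\Ai$ is closed under finite intersections and has a smallest element $\zset$;
\item[(ii)] \emph{Shape}: if $A,A_1,\dots,A_k\in\Ai$ and $A\subseteq A_1\cup\dots\cup A_k$, then $A\subseteq A_i$ for some $i$.
\end{enumerate}
An \emph{increment} is a nonempty set of the form
\begin{equation}\label{eq:incr}
  C=A\setminus B,\qquad B=A_1\cup\dots\cup A_k,\qquad k\geq1,\quad A,A_1,\dots,A_k\in\Ai,
\end{equation}
and $\Ci$ is the class of increments. Replacing $A_i$ by $A_i\cap A$, we always take $A_i\subseteq A$. By Shape, $A$ is the smallest element of $\Ai$ containing $C$, so $C$ determines $A$ and $B$. By Shape again, the maximal sets among $A_1,\dots,A_k$ depend only on $B$. The \emph{frontier} $\Ai_C$ consists of those intersections of one or more of these maximal sets which are not contained in the interior of $B$. All we shall use is that, for any representation \eqref{eq:incr},
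\begin{equation}\label{eq:front}
  \text{every $U\in\Ai_C$ is an intersection of one or more of the sets $A_1,\dots,A_k$.}
\end{equation}
In particular, such a set $U$ is a proper subset of $A$ and is disjoint from $C$.

For a process $X=(X_U)_{U\in\Ai}$, put $\XX_C=(X_U)_{U\in\Ai_C}$. The \emph{strong history} of a filtration $(\Fi_U)_{U\in\Ai}$ at $C$ is
\[
  \Gi^*_C=\bigvee_{U\in\Ai,\ U\cap C=\emptyset}\Fi_U .
\]

\begin{definition}[\textbf{$\Ci$-Markov property \cite{Bal}}]
An adapted process $X$ is \emph{$\Ci$-Markov} if
\[
  \EE[f(X_A)\mid\Gi^*_C]=\EE[f(X_A)\mid\XX_C]\quad\text{a.s.}
\]
whenever $C=A\setminus B\in\Ci$ and $f$ is bounded and measurable.
\end{definition}

The construction in \cite{Bal} defines the finite-dimensional laws by iterated integrals, proves their consistency by a combinatorial lemma, and finally deduces the Markov property. We proceed in the opposite order (Section~\ref{ssec:main}). On a finite semilattice, we generate a process from independent noise variables. Independence gives the Markov property for the increments which cannot be split, and the Chapman--Kolmogorov equation extends it to the others. Consistency is then a consequence of uniqueness, which has to be proved in any case. Section~\ref{ssec:compare} compares the two proofs and gives the origin of each ingredient.

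\section{Set-indexed $\Ci$-Markov processes}

The state space $(E,\Ei)$ is a Borel space, that is, it is measurably isomorphic to a Borel subset of $[0,1]$. This includes the locally compact separable metric spaces of \cite{Bal}. We use three textbook facts \cite[Theorems 6.3 and 6.4, Lemma 3.22, Theorem 6.16]{Kal}.
\begin{itemize}
\item \emph{Disintegration.} An $E$-valued random variable $Y$ has a regular conditional law $\kappa$ given any $\sigma$-field $\Hi$. If $Z$ is $\Hi$-measurable and $g$ is bounded and measurable, then $\EE[g(Z,Y)\mid\Hi]=\int g(Z,y)\,\kappa(\dd y)$ a.s.
\item \emph{Quantile transform.} For every probability kernel $K$ with target $E$, there is a jointly measurable map $F$ such that $F(z,\xi)$ has law $K(z;\cdot)$ for all $z$, when $\xi$ is uniform on $[0,1]$.
\item \emph{Kolmogorov's extension theorem.} A consistent family of probability measures on the finite subproducts of $E^{\Ai}$ is the family of marginals of a unique probability measure on $E^{\Ai}$.
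\end{itemize}

\subsection{$\Ci$-transition systems: characterization and construction}\label{ssec:main}

We say that $V\in\Ai$ \emph{splits} the increment \eqref{eq:incr} if $V\subsetneq A$ and $V\cap C\neq\emptyset$. In that case
\begin{equation}\label{eq:pieces}
  C\cap V=V\setminus\bigcup_{i=1}^k(V\cap A_i)
  \qquad\text{and}\qquad
  C\setminus V=A\setminus\Bigl(V\cup\bigcup_{i=1}^kA_i\Bigr)
\end{equation}
are nonempty, the second by Shape. Hence both are increments strictly smaller than $C$.

Let $\Pii=(P_C)_{C\in\Ci}$ be a family of probability kernels, $P_C$ going from $E^{\Ai_C}$ to $E$. If $x=(x_U)$ is a family of points of $E$ whose index set contains $\Ai_C$, we write $P_C(x;\cdot)$ for $P_C((x_U)_{U\in\Ai_C};\cdot)$. We denote by $x^{V,y}$ the family $x$ with $x_V$ replaced by $y$.

\begin{definition}[\textbf{$\Ci$-transition system \cite{Bal}}]\label{def:system}
The family $\Pii$ is a \emph{$\Ci$-transition system} if, whenever $V$ splits $C$,
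\begin{equation}\label{eq:CK}
  P_C(x;\Gamma)=\int_E P_{C\cap V}(x;\dd y)\,P_{C\setminus V}(x^{V,y};\Gamma)
  \qquad\text{for all }x\in E^{\Ai},\ \Gamma\in\Ei.
\end{equation}
\end{definition}

\begin{remark}
In \cite{Bal}, the Chapman--Kolmogorov equation is imposed for every $V\in\Ai$, so each transition system in that sense satisfies Definition~\ref{def:system}. The empty increment $C=A\setminus A$ is also allowed there, with $\XX_C=X_A$ and $P_\emptyset(x;\cdot)=\delta_x$. Its strong history makes $X_A$ measurable, so the Markov identity for it holds for every adapted process, and we may leave it out.
\end{remark}

We now formulate the Markov property on parts of $\Ai$. A \emph{semilattice} is a subfamily $S\subseteq\Ai$ which contains $\zset$ and is closed under finite intersections. Every finite subfamily of $\Ai$ generates a finite semilattice. Let $\Ci(S)$ be the class of increments which can be written as in \eqref{eq:incr} with $A,A_1,\dots,A_k\in S$. For a process $X=(X_U)_{U\in S}$ and $C\in\Ci(S)$, set
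\[
  \Hi^S_C=\sigma(X_U:\ U\in S,\ U\cap C=\emptyset).
\]
By \eqref{eq:front}, $\Ai_C\subseteq S$ and $\XX_C$ is $\Hi^S_C$-measurable.

\begin{definition}[\textbf{Solution on a semilattice}]
Fix a probability measure $\nu$ on $E$ and a family of kernels $\Pii$, not necessarily satisfying \eqref{eq:CK}. A process $(X_U)_{U\in S}$ is a \emph{solution on $S$} if $X_\zset$ has law $\nu$ and, for every $C=A\setminus B\in\Ci(S)$,
\begin{equation}\tag{$M_C$}
  \PP(X_A\in\Gamma\mid\Hi^S_C)=P_C(X;\Gamma)\quad\text{a.s.},\qquad\Gamma\in\Ei.
\end{equation}
\end{definition}

\begin{remark}\label{rem:restrict}
Being a solution is a property of the law of $X$. By the tower property, $(M_C)$ remains true when $\Hi^S_C$ is replaced by a smaller $\sigma$-field for which $\XX_C$ is measurable. Therefore \emph{the restriction of a solution to a smaller semilattice is a solution}.

For the same reason, a process which is $\Ci$-Markov for some filtration is a solution on $\Ai$, if $\nu$ is the law of $X_\zset$ and $P_C$ is any regular conditional law of $X_A$ given $\XX_C$. Conversely, a solution on $\Ai$ is $\Ci$-Markov for its natural filtration $\Fi_A=\sigma(X_U:U\subseteq A)$, completed or not, since then $\Gi^*_C=\Hi^{\Ai}_C$ up to null sets.
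\end{remark}

The whole proof rests on one computation.

\begin{proposition}\label{prop:split}
Let $X$ be a process indexed by a semilattice $S$, and let $V\in S$ split $C=A\setminus B\in\Ci(S)$. If $(M_{C\cap V})$ and $(M_{C\setminus V})$ hold, then for every $\Gamma\in\Ei$,
\begin{equation}\label{eq:split}
  \PP(X_A\in\Gamma\mid\Hi^S_C)=\int_E P_{C\cap V}(X;\dd y)\,P_{C\setminus V}(X^{V,y};\Gamma)\quad\text{a.s.}
\end{equation}
\end{proposition}

\begin{proof}
Both pieces \eqref{eq:pieces} belong to $\Ci(S)$. By \eqref{eq:front}, every element of $\Ai_{C\cap V}$, and every element of $\Ai_{C\setminus V}$ other than $V$, is contained in some $A_i$. The corresponding variables are thus $\Hi^S_C$-measurable. Moreover, $\Hi^S_C$ is contained in $\Hi^S_{C\cap V}$ and in $\Hi^S_{C\setminus V}$. Conditioning the two hypotheses on $\Hi^S_C$ gives
\[
  \PP(X_V\in\cdot\mid\Hi^S_C)=P_{C\cap V}(X;\cdot)
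  \qquad\text{and}\qquad
  \PP(X_A\in\Gamma\mid\Hi^S_C)=\EE\bigl[P_{C\setminus V}(X;\Gamma)\bigm|\Hi^S_C\bigr].
\]
In the last expectation, all the arguments of $P_{C\setminus V}$ other than $X_V$ are $\Hi^S_C$-measurable. Integrating $X_V$ against its conditional law yields \eqref{eq:split}.
\end{proof}

\begin{remark}
In particular, the transition kernels of a $\Ci$-Markov process satisfy \eqref{eq:CK} almost surely at $x=X$. These kernels are only defined up to null sets, and this almost sure identity is what the proof of \cite[Proposition 2.4]{Bal} provides. The next theorem holds for every choice of versions.
\end{remark}

\begin{theorem}[\textbf{Characterization}]\label{th:charac}
For given $\nu$ and $\Pii$, all solutions on a semilattice $S$ have the same law. In particular, the law of a process which is $\Ci$-Markov for some filtration is determined by its initial distribution and its transition kernels.
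\end{theorem}

\begin{proof}
A law is determined by its finite-dimensional marginals, so by Remark~\ref{rem:restrict} we may assume that $S$ is finite. We use induction on its size. If $S=\{\zset\}$, the law is $\nu$. Otherwise, let $A$ be a maximal element of $S$. Then $R=S\setminus\{A\}$ is a semilattice and $(X_U)_{U\in R}$ is a solution on it, so its law is determined. The set $C=A\setminus\bigcup_{U\in R}U$ is nonempty, by Shape and the maximality of $A$. Hence $C\in\Ci(S)$ and $\Hi^S_C=\sigma(X_U:U\in R)$. Thus $(M_C)$ determines the conditional law of the remaining variable $X_A$ given all the others.
\end{proof}

For the construction, we begin with finitely many indices.

\begin{lemma}\label{lem:finite}
If $\Pii$ is a $\Ci$-transition system, then for every $\nu$ there is a solution on every finite semilattice $S$.
\end{lemma}

\begin{proof}
For $A\in S\setminus\{\zset\}$, consider the \emph{left-neighbourhood}
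\[
  C_A=A\setminus\bigcup_{U\in S,\ U\subsetneq A}U,
\]
which is nonempty by Shape, and let $F_A$ be a quantile transform of the kernel $P_{C_A}$. Take independent random variables $(\xi_A)_{A\in S}$, where $\xi_\zset$ has law $\nu$ and the others are uniform on $[0,1]$. Define
\begin{equation}\label{eq:rec}
  X_\zset=\xi_\zset,\qquad X_A=F_A(\XX_{C_A},\xi_A)\quad\text{for }A\in S\setminus\{\zset\}.
\end{equation}
The frontier of $C_A$ consists of elements of $S$ strictly contained in $A$. So the recursion is well defined, and each $X_U$ is a measurable function of the $\xi_W$ with $W\subseteq U$. A set $U$ disjoint from $C_A$ does not contain $A$, and therefore $\xi_A$ is independent of $\Hi^S_{C_A}$. As $\XX_{C_A}$ is $\Hi^S_{C_A}$-measurable, \eqref{eq:rec} gives $(M_{C_A})$.

We prove $(M_C)$ for all $C=A\setminus B$ in the finite class $\Ci(S)$, by induction with respect to inclusion. If no element of $S$ splits $C$, then $B$ contains every $U\in S$ with $U\subsetneq A$. Since $B$ is a union of such sets, $C=C_A$, a case already settled. If some $V\in S$ splits $C$, then $(M_{C\cap V})$ and $(M_{C\setminus V})$ hold by induction. Proposition~\ref{prop:split} applies, and the right-hand side of \eqref{eq:split} equals $P_C(X;\Gamma)$ by \eqref{eq:CK}.
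\end{proof}

Now let $X$ be the coordinate process on $E^{\Ai}$, with the product $\sigma$-field and the natural filtration.

\begin{theorem}[\textbf{Construction}]\label{th:construct}
For every $\Ci$-transition system $\Pii$ and every probability measure $\nu$ on $E$, there is exactly one probability measure $\PP_\nu$ on $E^{\Ai}$ under which $X_\zset$ has law $\nu$ and
\[
  \PP_\nu(X_A\in\Gamma\mid\Gi^*_C)=P_C(\XX_C;\Gamma)\quad\text{a.s.}
\]
for all $C=A\setminus B\in\Ci$ and $\Gamma\in\Ei$. In particular, $X$ is $\Ci$-Markov under $\PP_\nu$.
\end{theorem}

\begin{proof}
For each finite semilattice $S$, let $\mu_S$ be the law of a solution on $S$, which exists by Lemma~\ref{lem:finite}. If $R\subseteq S$ is a semilattice, the marginal of $\mu_S$ on $E^R$ is the law of a solution on $R$, so it equals $\mu_R$ by Theorem~\ref{th:charac}. Since every finite subfamily of $\Ai$ lies in a finite semilattice, Kolmogorov's theorem gives a probability measure $\PP_\nu$ with marginals $\mu_S$. Under it, $X_\zset$ has law $\nu$.

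Fix $C=A\setminus B\in\Ci$ and $\Gamma\in\Ei$. Let $H$ be an event depending on finitely many variables $X_U$ with $U\cap C=\emptyset$. For a large enough finite semilattice $S$, we have $C\in\Ci(S)$ and $H\in\Hi^S_C$, whence
\[
  \PP_\nu\bigl(H\cap\{X_A\in\Gamma\}\bigr)=\EE_\nu\bigl[\mathbf 1_H\,P_C(\XX_C;\Gamma)\bigr].
\]
Both sides are finite measures in $H$, and these events form an algebra generating $\Hi^{\Ai}_C$. So the identity holds on $\Hi^{\Ai}_C$, which is $\Gi^*_C$ up to null sets. This proves existence. Uniqueness is Theorem~\ref{th:charac}.
\end{proof}

\subsection{Comparison with earlier constructions}\label{ssec:compare}

Three ingredients are shared with \cite{Bal}. The computation in Proposition~\ref{prop:split} is the one used in \cite[Proposition 2.4]{Bal} to derive the Chapman--Kolmogorov equation from the Markov property. The proof of Theorem~\ref{th:charac} is the induction of \cite[Theorem 2.1]{Bal}, written without the integrals. Finally, both proofs apply Kolmogorov's theorem to finite semilattices, as does \cite{BI}, where the left-neighbourhoods are also described without reference to a numbering.

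The difference lies in the construction, which is the long part of the original argument. There, $\mu_S$ is an iterated integral along a numbering of $S$, and three things must be verified. First, the integral does not depend on the numbering. Second, integrating out the variables outside a smaller semilattice gives an integral of the same form. This is \cite[Lemma 2.5]{Bal}, in which one selects a set that can be deleted, shows by a case analysis that its variable enters at most one later kernel, and renumbers so that the two kernels become adjacent and can be merged. Third, the Markov property has to be recovered from the integrals. Here no numbering is chosen, and the marginals are identified by uniqueness. The observation that makes this possible is that the computation showing \eqref{eq:CK} to be necessary also shows it to be sufficient, once the Markov property is known for the left-neighbourhoods.

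The recursion \eqref{eq:rec}, which provides that starting point, is not new. It is the usual representation of a Bayesian network by structural equations with independent errors, and the proof of $(M_{C_A})$ is the standard argument for the local Markov property of such a model; see Pearl \cite[Theorem 1.4.1]{Pearl}. The passage from single-site conditional laws to those of larger regions has an analogue in the partially ordered models of Deveaux and Fern\'andez \cite{DF}. Their set of sites is discrete and fixed, so consistency under refinement is not at issue there.

\begin{thebibliography}{9}

\bibitem{BI}
R.~M. Balan and B.~G. Ivanoff.
A Markov property for set-indexed processes.
\emph{J. Theoret. Probab.} 15 (2002), 553--588.

\bibitem{Bal}
P.~Balan\c{c}a.
An increment type set-indexed Markov property.
arXiv:1207.6568. Statement numbers refer to the arXiv version.

\bibitem{Cairoli}
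R.~Cairoli.
Une classe de processus de Markov.
\emph{C. R. Acad. Sci. Paris S\'er. A} 273 (1971), 1071--1074.

\bibitem{DF}
V.~Deveaux and R.~Fern\'andez.
Partially ordered models.
\emph{J. Stat. Phys.} 141 (2010), 476--516.

\bibitem{IM}
G.~Ivanoff and E.~Merzbach.
\emph{Set-Indexed Martingales}.
Chapman \& Hall/CRC, 2000.

\bibitem{Kal}
O.~Kallenberg.
\emph{Foundations of Modern Probability}, second edition.
Springer, 2002.

\bibitem{Mazziotto}
G.~Mazziotto.
Two-parameter Hunt processes and a potential theory.
\emph{Ann. Probab.} 16 (1988), 600--619.

\bibitem{Pearl}
J.~Pearl.
\emph{Causality: Models, Reasoning, and Inference}, second edition.
Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
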